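\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,textwidth=425pt,textheight=660pt]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\Yf}{\mathfrak{Y}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
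\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\bs}{\backslash}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Integrality of discrete series]{A short proof of the integrality of discrete series for real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z=G/H$ be a unimodular real spherical space. Kr\"otz, Kuit, Opdam and Schlichtkrull proved that the infinitesimal characters of its discrete series lie in a lattice, and that the same holds for the real parts in the twisted case. We give a short proof of their theorem, including its precise form for leading exponents. Their asymptotic analysis is replaced by two elementary estimates along a single ray. The argument also applies when $Z$ is not unimodular, and to every unitary character of $H$.
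\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a real reductive algebraic group with minimal parabolic subgroup $P=MAN$, and let $H$ be an algebraic subgroup with an open orbit on $P\bs G$. The space $Z=G/H$ is then called \emph{real spherical}. For a unitary character $\chi$ of $H$ we write $L^2(Z,\chi)$ for the representation of $G$ unitarily induced from $\chi$.

Suppose that $Z$ is unimodular. Its \emph{discrete series} consists of the irreducible subrepresentations of $L^2(Z)=L^2(Z,1)$. There is a real spherical subgroup $\hat H=HA_E$, obtained by adjoining to $H$ the split part of its normalizer (see Section \ref{sec:exponents}). The \emph{twisted discrete series} consists of the irreducible subrepresentations of the spaces $L^2(G/\hat H,\chi)$, with $\chi$ trivial on $H$.

Let $\tf$ be a maximal abelian subspace of $\mf$ and put $\cf=\af+i\tf$. Infinitesimal characters are parametrized by $\cf_\C^*/W_\cf$, where $W_\cf$ is the Weyl group of $(\gf_\C,\cf_\C)$. The following result is \cite[Theorem 1.1]{KKOS}.

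\begin{theorem}[Kr\"otz--Kuit--Opdam--Schlichtkrull]\label{thm:KKOS}
For every unimodular real spherical space $Z$ there is a lattice $\Lambda\subseteq\cf^*$, stable under $W_\cf$ and rational with respect to the roots, which contains
\begin{enumerate}[(i)]
\item the infinitesimal characters of the discrete series for $Z$, and
\item the real parts of the infinitesimal characters of the twisted discrete series for $Z$.
\end{enumerate}
\end{theorem}

We obtain it by applying the next theorem to $H$ and to $\hat H$.

\begin{theorem}\label{thm:general}
There is a lattice $\Lambda\subseteq\cf^*$, depending only on $G$, stable under $W_\cf$ and rational with respect to the roots, with the following property. For every real spherical space $Z=G/H$ and every unitary character $\chi$ of $H$ there is a finite $W_\cf$-stable set $\Yf_\chi\subseteq\cf^*$ such that the infinitesimal character of each irreducible subrepresentation of $L^2(Z,\chi)$ lies in $\Lambda+i\Yf_\chi$. For $\chi=1$ one can take $\Yf_\chi=\{0\}$.
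\end{theorem}

\begin{rmk}
The precise form of the main theorem of \cite{KKOS} is Theorem 8.3 there. It concerns leading exponents and also restricts their imaginary parts. We prove it as Theorem \ref{thm:exponents}. For semisimple $G$ our proof also gives the uniformity noted in \cite[Remark 1.2(3)]{KKOS}: one can take for $\Lambda$ a rational multiple of the root lattice, depending only on $\gf$.
\end{rmk}

For groups and symmetric spaces, integrality can be read off from the classification of the discrete series by Harish-Chandra \cite{HC}, Flensted-Jensen \cite{FJ}, and Oshima and Matsuki \cite{OM}. For $p$-adic spherical varieties of wavefront type, Sakellaridis and Venkatesh \cite{SV} proved a spectral gap without a classification. Theorem \ref{thm:KKOS} supplies this gap for real spherical spaces. It is an input to the Plancherel theory of \cite{DKKS}, and it is applied to the group case in \cite{KKOS2}. The only earlier proof known to us in this generality is that of \cite{KKOS}.

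\subsection{Methods}
We keep the overall plan of \cite{KKOS}. A discrete series representation is a quotient of a principal series, with parameter $\lambda\in\af_\C^*$. Its embedding into $L^2$ gives an $H$-equivariant distribution $\eta$ on $P\bs G$. Bruhat's theory, applied to an orbit which is open in the support of $\eta$, makes $\lambda$ integral in certain directions. Square integrability makes $\re\lambda$ negative in certain others. Reflections in non-integral simple roots then allow one to play a direction $X$ against $-X$.

Most of the work in \cite{KKOS} goes into the negativity. There it is shown that the rescaled translates of $\eta$ along a ray converge to a non-zero limit, by means of elliptic regularity and Taylor expansions (Section 5). The limit is compared with the decay of $L^2$-functions. This comparison requires an estimate for volume weights and a criterion for escape to infinity (Section 4), and an invariant Sobolev lemma that rests on the polar decomposition of $Z$ (Appendix A). Three observations make these steps unnecessary.

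\begin{enumerate}[(1)]
\item A lower bound suffices, and the test vector may move along with the ray, provided it stays bounded. Multiplied by a suitable section, $\eta$ becomes a smooth density on the orbit with positive real part. The lower bound is then the volume of a box (Proposition \ref{prop:lower}).
\item The matrix coefficients of all vectors in a Sobolev ball have a common square integrable majorant (Lemma \ref{lem:majorant}). This is the Hilbert--Schmidt argument of Gelfand and Kostyuchenko, as used by Bernstein \cite{Bernstein}.
\item Either the parameter of the ray can be used as one of the coordinates on $Z$, or Bruhat's theory already gives integrality in the direction of the ray. In the first case a single Jacobian gives the strict inequality that is needed (Proposition \ref{prop:upper}).
\end{enumerate}

Several smaller devices come from \cite{KKOS}: the use of limits of $\hf$, of bounded fibers of algebraic maps, of vectors that lie in a limit together with their image under the Cartan involution, and of the Speh--Vogan criterion in rank one. No result of \cite{KKOS} is used. The only fact about real spherical spaces that enters Theorem \ref{thm:general} is that $P\bs G/H$ is finite.

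\section{Notation and conventions}

Let $G$ be an open subgroup of the group of real points of a connected reductive algebraic group over $\R$. We realize $G$ in $\mathrm{GL}(n,\R)$ so that it is stable under the Cartan involution $\theta(g)={}^tg^{-1}$, and we take $P=MAN$ in the usual position with respect to $\theta$. Let $\Sigma\supseteq\Sigma^+$ be the roots of $\af$ in $\gf$ and in $\nf$. We write $\gf^\alpha$ for the root spaces, $\gf^0=\mf\oplus\af$, $\bar\nf=\theta\nf$, and $\bar N=\exp\bar\nf$. As usual, $W$ is the Weyl group, $\af^+$ is the closed positive chamber, and $\rho=\frac12\sum_{\alpha\in\Sigma^+}(\dim\gf^\alpha)\alpha$. For $X\in\af$ we put
$$
\Z\Sigma(X)=\{\nu(X)\mid\nu\in\Z\Sigma\}.
$$

Let $\Gamma\subseteq\cf$ be the lattice of elements with integer eigenvalues on $\C^n$, that is, with $\exp(2\pi iY)=1$. Its dual $\Gamma^*$ is the character lattice of the maximal torus with Lie algebra $\cf_\C$. Complex conjugation preserves $\Gamma$, and it acts by $1$ on $\af$ and by $-1$ on $i\tf$. Hence both components of an element of $\Gamma$ lie in $\frac12\Gamma$. We extend functionals on $\af$ or $i\tf$ to $\cf$ by zero. If $\rho_M$ is a half sum of positive roots of $\mf$, and $\xi$ is a weight of the torus $\exp\tf$, it follows that
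\begin{equation}\label{eq:lattices}
\Z\Sigma\subseteq\tfrac12\Gamma^*,\qquad \xi+\rho_M\in\tfrac14\Gamma^*.
\end{equation}
The lattice $\Gamma\cap\af$ spans $\af$ and contains the coroots $\alpha^\vee$ for $\alpha\in\Sigma$. The roots take integer values on it.

By an \emph{algebraic subgroup} we mean an open subgroup of the intersection of $G$ with a real algebraic group. Such a subgroup is a semialgebraic set. Let $H$ be an algebraic subgroup with an open orbit on $F=P\bs G$. Then $H$ has finitely many orbits on $F$, see \cite{Bien}, \cite{KS}. We do not require the orbit of the base point $o\in F$ to be open.

For a unitary character $\chi$ of $H$ put
$$
\tau(h)=\chi(h)\,\big|\det\Ad(h)|_{\gf/\hf}\big|^{-1/2}\qquad(h\in H).
$$
We fix a volume form on $\gf/\hf$. If a function $f$ on $G$ satisfies $f(gh)=\tau(h)^{-1}f(g)$, then $|f|^2$ is a density on $Z$. The space $L^2(Z,\chi)$ consists of the measurable such $f$ with $\int_Z|f|^2<\infty$, and $G$ acts on it by left translation.

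\section{Principal series and square integrability}

For $\sigma\in\hat M$ and $\lambda\in\af_\C^*$, let $I(\sigma,\lambda)$ be the Fr\'echet space of smooth functions $v:G\to V_\sigma$ with $v(mang)=a^{\lambda+\rho}\sigma(m)v(g)$. The group acts by right translation, which we denote by $\pi$. We regard $v$ as a section of a homogeneous vector bundle $E$ over $F$. The infinitesimal character of $I(\sigma,\lambda)$ is $\lambda+\xi+\rho_M$, where $\xi$ is a highest weight of $\sigma$.

Let $\Pc_\chi$ be the set of $\lambda\in\af_\C^*$ for which there exist $\sigma\in\hat M$ and a non-zero continuous $G$-map
\begin{equation}\label{eq:T}
T:I(\sigma,\lambda)\to L^2(Z,\chi).
\end{equation}
By Casselman's subrepresentation theorem and the Casselman--Wallach theorem \cite[3.8.3 and 11.6.7]{Wallach}, the smooth globalization $V^\infty$ of an irreducible Harish-Chandra module $V$ is a quotient of some $I(\sigma,\lambda)$. If there is a non-zero continuous $G$-map $V^\infty\to L^2(Z,\chi)$, then $\lambda\in\Pc_\chi$. Our task is therefore to describe $\Pc_\chi$.

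The following lemma is a standard consequence of a theorem of Speh and Vogan. The deduction is given in the appendix.

\begin{lemma}\label{lem:reflection}
If $\alpha$ is a simple root and $\lambda(\alpha^\vee)\notin\frac1{12}\Z$, then $I(\sigma,\lambda)\simeq I(s_\alpha\sigma,s_\alpha\lambda)$. In particular, $\lambda\in\Pc_\chi$ then implies $s_\alpha\lambda\in\Pc_\chi$.
\end{lemma}

Fix a non-zero map $T$ as in \eqref{eq:T}. It takes values in the smooth vectors of $L^2(Z,\chi)$. These are smooth functions on $G$, on which evaluation is continuous. Thus $\eta(v)=Tv(e)$ is a non-zero continuous functional on $I(\sigma,\lambda)$, and
\begin{equation}\label{eq:eta}
Tv(g)=\eta(\pi(g)^{-1}v),\qquad \eta(\pi(h)v)=\tau(h)\eta(v)\qquad(g\in G,\ h\in H).
\end{equation}

\begin{lemma}\label{lem:majorant}
There is a continuous norm on $I(\sigma,\lambda)$ such that
$$
\Phi(g)=\sup_{\|v\|\le1}|Tv(g)|
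$$
is finite for all $g\in G$ and has the following properties.
\begin{enumerate}[(i)]
\item $\int_Z\Phi^2<\infty$.
\item For each compact set $B\subseteq G$ there is a constant $C$ with $\Phi(g)\le C\,\Phi(bg)$ for all $b\in B$ and $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_k$ be the $k$-th $L^2$-Sobolev norm on sections of $E$. Choose $k$ so that $T$ and $\eta$ are continuous for $\|\cdot\|_k$. Take $\|\cdot\|=\|\cdot\|_l$ with $l>k+\frac12\dim F$. Compact subsets of $G$ act by uniformly bounded operators for this norm. Hence $\Phi$ is finite, and (ii) follows from $Tv(g)=T(\pi(b)v)(bg)$.

Let $(e_j)$ be an orthonormal basis for $\|\cdot\|_l$ consisting of smooth sections. Then $\Phi^2=\sum_j|Te_j|^2$. The inclusion of the $l$-th Sobolev space into the $k$-th is Hilbert--Schmidt, so $\sum_j\|e_j\|_k^2<\infty$. Therefore $\int_Z\Phi^2=\sum_j\|Te_j\|_{L^2}^2<\infty$.
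\end{proof}

\section{An upper bound along a ray}\label{sec:upper}

In this section and the next we fix $X\in\af^+\cap\Gamma$ and put $a_t=\exp(-tX)$ for $t\ge0$. The symbol $\gtrsim$ denotes an inequality up to a positive factor independent of $t$.

\subsection{A basis adapted to the ray}
Order $\af^*$ lexicographically by the values on a spanning sequence of $\af$ that begins with $X$ and continues with an interior point of $\af^+$. This total order is compatible with addition, its positive roots are those of $\Sigma^+$, and $\beta\ge\alpha$ implies $\beta(X)\ge\alpha(X)$.

For $\alpha\in\Sigma\cup\{0\}$ put $\gf^{\ge\alpha}=\bigoplus_{\beta\ge\alpha}\gf^\beta$, and let $\hf^\alpha$ be the projection of $\hf\cap\gf^{\ge\alpha}$ to $\gf^\alpha$. Choose a basis of each $\hf^\alpha$ and lift it to $\hf\cap\gf^{\ge\alpha}$. This gives a basis $Y_1,\dots,Y_d$ of $\hf$ with $Y_i\in\gf^{\ge\alpha_i}$, where each $\alpha$ occurs $\dim\hf^\alpha$ times among the $\alpha_i$. The $Y_i$ with $\alpha_i\ge0$ span $\hf\cap\pf$.

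Since $\Ad(a_t)$ acts on $\gf^\beta$ by $e^{-t\beta(X)}$, we have
\begin{equation}\label{eq:limit}
Y_i(t):=e^{t\alpha_i(X)}\Ad(a_t)Y_i\longrightarrow Y_i^\infty\qquad(t\to\infty),
\end{equation}
where $Y_i^\infty$ is the component of $Y_i$ in the eigenspace of $\ad X$ with eigenvalue $\alpha_i(X)$. The $Y_i^\infty$ are linearly independent, because they have the same lowest components as the $Y_i$.

\subsection{The ray as a coordinate}

\begin{prop}\label{prop:upper}
If $\hf\cap(X+\nf)=\emptyset$, then for some $t_0\ge0$
$$
\int_{t_0}^\infty\Phi(a_t)^2\exp\Big(-t\sum_{i}\alpha_i(X)\Big)\,dt<\infty .
$$
\end{prop}

\begin{proof}
The vectors $X,Y_1^\infty,\dots,Y_d^\infty$ are linearly independent. Indeed, a relation $X=\sum c_iY_i^\infty$ could involve only indices with $\alpha_i(X)=0$. For these, $Y_i-Y_i^\infty$ lies in the sum of the positive eigenspaces of $\ad X$, hence in $\nf$. We would get $\sum c_iY_i\in\hf\cap(X+\nf)$.

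Intersect $G$ with a suitable affine space of matrices and a small ball around $e$. This gives a relatively compact semialgebraic submanifold $D\ni e$ whose tangent space at $e$ is complementary in $\gf$ to the span of $X,Y_1^\infty,\dots,Y_d^\infty$. For $b\in D$ let $Z_1(b),\dots,Z_r(b)\in\gf$ be a basis of $b^{-1}T_bD$ depending smoothly on $b$, and let $db$ be the corresponding measure on $D$. Consider
$$
\kappa:D\times(t_0,\infty)\to Z,\qquad \kappa(b,t)=ba_tH .
$$
We translate tangent vectors at $\kappa(b,t)$ to $\gf/\hf$ by $(ba_t)^{-1}$. Then the differential of $\kappa$ sends our frame to the classes of $\Ad(a_t)^{-1}Z_j(b)$ and $-X$. As $\det\Ad(a_t)=1$, its Jacobian is, up to a constant factor,
\begin{multline*}
\big|\det\big(\Ad(a_t)^{-1}Z_1(b),\dots,\Ad(a_t)^{-1}Z_r(b),X,Y_1,\dots,Y_d\big)\big|\\
=e^{-t\sum_i\alpha_i(X)}\,\big|\det\big(Z_1(b),\dots,Z_r(b),X,Y_1(t),\dots,Y_d(t)\big)\big| .
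\end{multline*}
The last determinant has a non-zero limit as $b\to e$ and $t\to\infty$. We shrink $D$ and choose $t_0$ so that it is bounded away from zero. Then $\kappa$ is a local diffeomorphism, and so its fibers are discrete.

Since $X\in\Gamma$, the entries of $a_t$ are Laurent polynomials in $e^t$. The relation $\kappa(b,t)=\kappa(b',t')$ is therefore semialgebraic in $(b,e^t,b',e^{t'})$. The discrete members of a semialgebraic family of sets are finite, of bounded cardinality \cite[Chapter 3]{vdD}. Hence the fibers of $\kappa$ have at most $n_0$ points, for some $n_0$. Changing variables and using Lemma \ref{lem:majorant}, we find
$$
\infty>n_0\int_Z\Phi^2\gtrsim\int_{t_0}^\infty\!\int_D\Phi(ba_t)^2e^{-t\sum_i\alpha_i(X)}\,db\,dt
\gtrsim\int_{t_0}^\infty\Phi(a_t)^2e^{-t\sum_i\alpha_i(X)}\,dt. \qedhere
$$
\end{proof}

\section{A lower bound along a ray}

The support of $\eta$ is a finite union of $H$-orbits in $F$. These orbits are semialgebraic, so the boundary of each consists of orbits of smaller dimension. An orbit of maximal dimension in $\supp\eta$ is therefore open in $\supp\eta$.

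Let $oxH$ be such an orbit, with $x\in G$. Replace $H$, $\chi$ and $Tv$ by $xHx^{-1}$, $\chi(x^{-1}\cdot x)$ and $Tv(\,\cdot\,x)$. This leaves $\lambda$ unchanged and translates $\supp\eta$ by $x^{-1}$. After this replacement,
\begin{equation}\label{eq:support}
\Oc=oH\ \text{ is an open subset of }\ \supp\eta .
\end{equation}
We assume \eqref{eq:support} throughout this section.

\subsection{The leading term of $\eta$}
The next lemma is Bruhat's analysis of equivariant distributions \cite{Bruhat}, \cite[Section 5.2]{Warner}, in the form that we need.

\begin{lemma}\label{lem:Bruhat}
\quad
\begin{enumerate}[(i)]
\item If $X'\in\af$ and $Y\in\hf\cap(X'+\nf)$, then $\lambda(X')\in d\chi(Y)+\frac12\Z\Sigma(X')$.
\item There exist $v_0\in I(\sigma,\lambda)$ and a compactly supported smooth complex density $\omega$ on $\Oc$, positive at $o$, such that $\eta(\varphi v_0)=\int_\Oc\varphi\,\omega$ for all $\varphi\in C^\infty(F)$.
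\end{enumerate}
\end{lemma}

\begin{proof}
The set $U=F\setminus(\supp\eta\setminus\Oc)$ is open and $H$-stable, and $\Oc=U\cap\supp\eta$ is a closed submanifold of it. Let $\Jc_k$ be the space of smooth sections of $E$ with compact support in $U$ whose derivatives of order less than $k$ vanish on $\Oc$. Then $\eta(\Jc_0)\ne0$. On the other hand $\eta$ has finite order, since $F$ is compact, and so $\eta(\Jc_k)=0$ for large $k$ by \cite[Theorem 2.3.3]{Hormander}. Fix $k$ with $\eta(\Jc_k)\neq0=\eta(\Jc_{k+1})$.

Let $\Nc$ be the normal bundle of $\Oc$. The $k$-th normal derivative is an $H$-map
$$
j:\Jc_k\to C_c^\infty(\Oc,S^k\Nc^*\otimes E).
$$
It is surjective with kernel $\Jc_{k+1}$, and in local coordinates it has continuous right inverses. So $\eta$ descends to a non-zero distribution on the homogeneous space $\Oc$, which transforms under $H$ by $\tau$. Such a distribution is smooth, because up to a scalar it equals its convolution with a test function on $H$. Thus
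$$
\eta(v)=\int_\Oc u(jv)\qquad(v\in\Jc_k),
$$
where $u$ is a smooth bundle map from $S^k\Nc^*\otimes E$ to the densities on $\Oc$, equivariant up to the character $\tau$. By transitivity $u_o\neq0$.

For (ii), choose $v_0\in\Jc_k$ such that $\omega=u(jv_0)$ is positive at $o$, and note that $j(\varphi v_0)=\varphi\,jv_0$.

For (i), observe that $u_o$ is a non-zero map from $S^k\Nc_o^*\otimes E_o$ to the line of densities on $T_o\Oc$, and that it is $(H\cap P)$-equivariant up to $\tau$. The element $Y$ acts on $E_o$ by the scalar $(\lambda+\rho)(X')$. The spaces $\Nc_o$, $T_o\Oc$ and $\gf/\hf$ are subquotients of $\gf$, and $\ad Y$ has the same eigenvalues on $\gf$ as $\ad X'$. Comparing eigenvalues gives
$$
(\lambda+\rho)(X')\in d\tau(Y)+\Z\Sigma(X')\subseteq d\chi(Y)+\tfrac12\Z\Sigma(X').
$$
Since $\rho\in\frac12\Z\Sigma$, this proves (i).
\end{proof}

\subsection{Moving test vectors}

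\begin{prop}\label{prop:lower}
For $t\ge0$,
$$
\Phi(a_t)\gtrsim\exp\Big(t\re(\lambda+\rho)(X)+t\sum_{\alpha_i<0}\alpha_i(X)\Big).
$$
\end{prop}

\begin{proof}
Give $\bar\nf$ a Euclidean norm for which the root spaces are orthogonal. Then $\Ad(a_t)^{-1}$ has norm at most $1$ on $\bar\nf$. Let $\Omega\subseteq F$ be the image under $Y\mapsto o\exp Y$ of an open ball about $0$ in $\bar\nf$, so small that $\re\omega>0$ on $\Omega\cap\Oc$. Then $\Omega a_t\subseteq\Omega$.

Choose $\varphi\in C_c^\infty(\Omega)$ with $\varphi\ge0$ and $\varphi=1$ near $o$. The functions $\varphi_t(y)=\varphi(ya_t^{-1})$ are also supported in $\Omega$. Put
$$
v_t=e^{t(\lambda+\rho)(X)}\,\pi(a_t)(\varphi_tv_0).
$$
This section is supported in $\supp\varphi$, and
$$
v_t(\bar n)=\varphi(o\bar n)\,v_0(a_t^{-1}\bar na_t)\qquad(\bar n\in\bar N).
$$
Every derivative of the right-hand side is bounded uniformly in $t\ge0$. So the family $(v_t)$ is bounded in $I(\sigma,\lambda)$. By \eqref{eq:eta} and Lemma \ref{lem:Bruhat}(ii),
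$$
\Phi(a_t)\gtrsim|Tv_t(a_t)|=e^{t\re(\lambda+\rho)(X)}\,|\eta(\varphi_tv_0)|
\ge e^{t\re(\lambda+\rho)(X)}\int_\Oc\varphi_t\,\re\omega .
$$

The integrand is non-negative, and it remains to find a box on which $\varphi_t=1$. The $Y_i$ with $\alpha_i<0$ form a basis of $\hf$ modulo $\hf\cap\pf$. Hence $y\mapsto o\exp(\sum_{\alpha_i<0}y_iY_i)$ is a chart of $\Oc$ at $o$. Since $oa_t=o$,
$$
\varphi_t\Big(o\exp\sum_{\alpha_i<0}y_iY_i\Big)=\varphi\Big(o\exp\sum_{\alpha_i<0}y_ie^{-t\alpha_i(X)}Y_i(t)\Big).
$$
The $Y_i(t)$ are bounded, by \eqref{eq:limit}. For a small $\epsilon>0$ independent of $t$, we therefore have $\varphi_t=1$ on the box $|y_i|\le\epsilon e^{t\alpha_i(X)}$. These boxes lie in the cube $|y_i|\le\epsilon$, on which we may assume that $\re\omega$ is bounded below by a positive multiple of Lebesgue measure. Hence the integral is $\gtrsim\prod_{\alpha_i<0}e^{t\alpha_i(X)}$.
\end{proof}

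\section{Integrality of infinitesimal characters}

Comparison of the two bounds gives the following alternative.

\begin{prop}\label{prop:alternative}
Assume \eqref{eq:support}, and let $X\in\af^+\cap\Gamma$ satisfy $\re\lambda(X)\ge0$. Then $\hf$ meets $X+\nf$, or there is a root $\alpha\in\Sigma$ with $\alpha(X)\ne0$ and $\lambda(\alpha^\vee)\in\frac12\Z$.
\end{prop}

\begin{proof}
Suppose that $\hf$ does not meet $X+\nf$. Propositions \ref{prop:upper} and \ref{prop:lower} give
$$
2\re(\lambda+\rho)(X)+2\sum_{\alpha_i<0}\alpha_i(X)-\sum_i\alpha_i(X)<0 .
$$
Equivalently,
$$
2\re\lambda(X)<\sum_{\alpha\in\Sigma^+}\big(\dim\hf^\alpha+\dim\hf^{-\alpha}-\dim\gf^\alpha\big)\,\alpha(X).
$$
The left-hand side is non-negative. So there is an $\alpha\in\Sigma^+$ with $\alpha(X)>0$ and $\dim\hf^\alpha+\dim\hf^{-\alpha}>\dim\gf^\alpha$. The subspaces $\hf^\alpha$ and $\theta\hf^{-\alpha}$ of $\gf^\alpha$ then have a non-zero vector $Y$ in common.

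Lift $Y$ to $Y'\in\hf\cap\gf^{\ge\alpha}$, and lift $\theta Y$ to $Y''\in\hf\cap\gf^{\ge-\alpha}$. Then $[Y',Y'']\in[Y,\theta Y]+\nf$, and $[Y,\theta Y]$ is a non-zero multiple of $\alpha^\vee$. Thus $[\hf,\hf]$ meets $\alpha^\vee+\nf$. Since $d\chi$ vanishes on $[\hf,\hf]$, Lemma \ref{lem:Bruhat}(i) gives $\lambda(\alpha^\vee)\in\frac12\Z$.
\end{proof}

\begin{theorem}\label{thm:parameters}
There is an $N_0\in\N$, depending only on $\Sigma$, such that $\re\Pc_\chi\subseteq\frac1{N_0}\Z\Sigma$ for all $H$ and $\chi$. The set $\im\Pc_\chi$ is finite, and it is contained in $\{0\}$ if $\chi=1$.
\end{theorem}

\begin{proof}
Write $\af=\af'\oplus\zf$, where $\af'$ is spanned by the coroots and $\zf$ is the common kernel of the roots. Choose a finite set $\Xc\subseteq\Gamma\cap\af$, stable under $W$ and under $-1$, which contains the coroots, a basis of $\zf$, and for each subset $\Psi\subseteq\Sigma$ a basis of $\{X\in\af'\mid\Psi(X)=0\}$. We can take $\Xc\cap\af'$ inside the coroot lattice and depending only on $\Sigma$.

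Fix representatives $x$ of the finitely many double cosets in $P\bs G/H$. For each $x$ and each $X\in\Xc$ such that $\Ad(x)\hf$ meets $X+\nf$, choose one element $Y$ of the intersection. Let $\Xi\subseteq i\R$ be the finite set consisting of $0$ and all the numbers $\pm d\chi(\Ad(x)^{-1}Y)$. If $\chi=1$, then $\Xi=\{0\}$.

For $\lambda\in\Pc_\chi$ put $\Sigma_\lambda=\{\alpha\in\Sigma\mid\lambda(\alpha^\vee)\in\frac1{12}\Z\}$. We claim that
\begin{equation}\label{eq:claim}
\lambda(X)\in\tfrac12\Z\Sigma(X)+\Xi\qquad\text{for all }X\in\Xc\text{ with }\Sigma_\lambda(X)=0 .
\end{equation}
After replacing $X$ by $-X$ if necessary, we have $\re\lambda(X)\ge0$. Suppose that $\alpha(X)<0$ for a simple root $\alpha$. Then $\alpha\notin\Sigma_\lambda$, so $s_\alpha\lambda\in\Pc_\chi$ by Lemma \ref{lem:reflection}. Passing from $(\lambda,X)$ to $(s_\alpha\lambda,s_\alpha X)$ changes neither the hypotheses nor the claim, and it lowers the number of positive roots that are negative on $X$. We may therefore assume that $X\in\af^+$.

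Now choose $T$ for this $\lambda$, and conjugate $H$ by one of the representatives $x$ so that \eqref{eq:support} holds. The second case of Proposition \ref{prop:alternative} is excluded, because $\Sigma_\lambda(X)=0$. So $\Ad(x)\hf$ meets $X+\nf$, and Lemma \ref{lem:Bruhat}(i), applied to the chosen element $Y$, proves \eqref{eq:claim}.

By \eqref{eq:claim}, $\lambda$ takes values in $\Xi$ on the chosen basis of $\zf$. In particular $\re\lambda|_\zf=0$. The coroots of $\Sigma_\lambda$ and the elements of $\Xc\cap\af'$ annihilated by $\Sigma_\lambda$ together span $\af'$. Hence $\lambda$ takes values in $\frac1{12}\Z+\Xi$ on some basis of $\af'$ contained in $\Xc$. There are only finitely many such bases, and they lie in the coroot lattice. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $V$ be an irreducible Harish-Chandra module with a non-zero continuous $G$-map $V^\infty\to L^2(Z,\chi)$. This includes the module of any irreducible subrepresentation of $L^2(Z,\chi)$. The infinitesimal character of $V$ is $\lambda+\xi+\rho_M$ with $\lambda\in\Pc_\chi$. By \eqref{eq:lattices} and Theorem \ref{thm:parameters}, we can take
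$$
\Lambda=\tfrac1{4N_0}\Gamma^*,\qquad \Yf_\chi=W_\cf\cdot\im\Pc_\chi\,\cup\{0\}. \qedhere
$$
\end{proof}

\section{Integrality of leading exponents}\label{sec:exponents}

We now translate Theorem \ref{thm:general} into the language of exponents. Assume that $Z$ is unimodular and that $PH$ is open. We recall from \cite[Sections 2, 3, 6 and 8]{KKS} the notions that occur in the statement.

The local structure theorem attaches to $Z$ a parabolic subgroup $Q\supseteq P$, and we choose $A$ in accordance with that theorem. Let $\rho_Q\in\frac12\Z\Sigma$ be the half sum of the roots in the nilradical of $Q$. The \emph{spherical roots} form a linearly independent set $S\subseteq\Q\Sigma$ with the following property. For $\alpha\in\Sigma^+$ and $Y\in\gf^{-\alpha}$ there are $Y_\beta\in\gf^\beta$ such that
\begin{equation}\label{eq:graph}
Y+\sum_\beta Y_\beta\in\hf,
\end{equation}
where $\beta$ runs over the elements of $\Sigma^+\cup\{0\}$ with $\alpha+\beta\in\N_0[S]$. Let $\af_E\subseteq\af$ be the common kernel of $S$. As $S$ is rational, $A_E=\exp\af_E$ is algebraic, and so is $\hat H=HA_E$.

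Let $V$ be an irreducible Harish-Chandra module, and let $\eta\ne0$ be a continuous $H$-invariant functional on $V^\infty$. Put $m_v(g)=\eta(g^{-1}v)$. For $v\in V$, and for $a\in A$ with $a^\gamma\le1$ for all $\gamma\in S$, there is a convergent expansion
\begin{equation}\label{eq:expansion}
m_v(a)=\sum_{\zeta\in\Ec+\N_0[S]}p_{\zeta,v}(\log a)\,a^\zeta
\end{equation}
with uniquely determined polynomials $p_{\zeta,v}$. Here $\Ec\subseteq\af_\C^*$ is the finite set of \emph{leading exponents}. No two of its elements differ by an element of $\N_0[S]$, and for each $\mu\in\Ec$ some $p_{\mu,v}$ is non-zero.

Let $\chi$ be a unitary character of $\hat H$ that is trivial on $H$. The pair $(V,\eta)$ belongs to the \emph{$\chi$-twisted discrete series} if $m_v\in L^2(G/\hat H,\chi)$ for all $v\in V^\infty$. It belongs to the \emph{discrete series} if $m_v\in L^2(Z)$ for all $v\in V^\infty$. (The normalized unitary characters of \cite{KKOS} are obtained by absorbing the half-density factor into $\chi$.) In the twisted discrete series every leading exponent has the form
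\begin{equation}\label{eq:mu}
\mu=\rho_Q+\sum_{\gamma\in S}c_\gamma\gamma+i\nu\qquad(c_\gamma>0,\ \nu\in\af^*),
\end{equation}
by \cite[Section 8]{KKS}.

\begin{theorem}\label{thm:exponents}
There is an $N_1\in\N$, and for each $\chi$ as above there is a finite set $\Yf'_\chi\subseteq\af^*$, such that the following holds. Let $\mu$ be a leading exponent of a pair $(V,\eta)$ in the $\chi$-twisted discrete series, written as in \eqref{eq:mu}.
\begin{enumerate}[(i)]
\item We have $c_\gamma\in\frac1{N_1}\N$ for all $\gamma\in S$, and $\nu\in\Yf'_\chi$.
\item If $(V,\eta)$ belongs to the discrete series, then $\nu=0$ and the infinitesimal character of $V$ is real.
\end{enumerate}
\end{theorem}

\begin{proof}
By the closed graph theorem, $v\mapsto m_v$ is a continuous map from $V^\infty$ to $L^2(G/\hat H,\chi)$, and in case (ii) to $L^2(Z)$. By the proof of Theorem \ref{thm:general}, the infinitesimal character of $V$ lies in $\Lambda+i\Yf_\chi$, and in case (ii) it lies in $\Lambda$.

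We relate $\mu$ to the infinitesimal character by the usual argument of Casselman, compare \cite[Section 4]{KS2}. For $Y\in\gf^{-\alpha}$ with $\alpha\in\Sigma^+$, the relation \eqref{eq:graph} gives
$$
m_{Yv}(a)=a^\alpha\,\eta(Ya^{-1}v)=-\sum_\beta a^{\alpha+\beta}\,m_{Y_\beta v}(a).
$$
Each $\alpha+\beta$ is a non-zero element of $\N_0[S]$, so the leading exponent $\mu$ does not occur on the right. Thus the non-zero map $v\mapsto p_{\mu,v}$ factors through $V/\bar\nf V$. For $X\in\af$, differentiation of \eqref{eq:expansion} gives $p_{\mu,Xv}=-(\mu(X)+\partial_X)p_{\mu,v}$. Hence $-\mu$ is a weight of $\af$ on the finite dimensional space $V/\bar\nf V$.

If $\zeta$ is any such weight, then $\zeta+\rho$ is the restriction to $\af$ of a representative of the infinitesimal character of $V$, see \cite[Corollary 3.32]{HS}. Therefore
$$
\rho-\mu\in\Lambda|_\af+i\Yf_\chi|_\af,
$$
and in case (ii) we have $\rho-\mu\in\Lambda|_\af$. This proves the assertions about $\nu$, with $\Yf'_\chi=-\Yf_\chi|_\af$.

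Finally, $\Lambda|_\af$ is a lattice containing $\frac12\Z\Sigma$, and hence it contains $\rho$ and $\rho_Q$. It follows that $\sum_\gamma c_\gamma\gamma\in\Lambda|_\af$. Since $S\subseteq\Q\Sigma$ is linearly independent, the intersection of this lattice with the real span of $S$ is contained in $\frac1{N_1}\Z[S]$ for some $N_1$.
\end{proof}

\section*{Appendix: Reflections in non-integral roots}

We prove Lemma \ref{lem:reflection} from two classical facts about principal series.
\begin{enumerate}[(a)]
\item For a connected semisimple matrix group, $I(\sigma,\lambda)$ is irreducible if $(\lambda+\xi+\rho_M)(\beta^\vee)\notin\Z$ for every root $\beta$ of $\cf$ with $\beta|_\af\ne0$. This is contained in \cite[Theorem 1.1]{SpV}.
\item For $w\in W$, the representations $I(\sigma,\lambda)$ and $I(w\sigma,w\lambda)$ have the same character, and hence the same composition factors. This is due to Harish-Chandra, see \cite[Chapter 4]{Vogan}.
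\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:reflection}]
Let $L$ be the centralizer of $\ker\alpha$ in $G$. Let $J$ and $J'$ be the principal series of $L$ with data $(\sigma,\lambda)$ and $(s_\alpha\sigma,s_\alpha\lambda)$. By induction in stages and the Casselman--Wallach theorem, it suffices to show that their Harish-Chandra modules are isomorphic. By (b), it suffices to show that both are semisimple. The hypothesis on $\lambda$ is invariant under $s_\alpha$, so we need only treat $J$.

Let $\beta$ be a root of $\cf$ in $\lf_\C$ with $\beta|_\af\neq0$. Then $\beta|_\af=j\alpha$ with $j\in\{\pm1,\pm2\}$. The conjugate $\bar\beta$ is a root and $j\alpha=\frac12(\beta+\bar\beta)$. Hence
$$
\frac{|j\alpha|^2}{|\beta|^2}=\frac{2+\bar\beta(\beta^\vee)}4=\frac k4\qquad\text{with }k\in\{1,2,3,4\}.
$$
It follows that $\lambda(\beta^\vee)=\frac k{4j}\lambda(\alpha^\vee)\notin\frac14\Z$. Since $\beta^\vee\in\Gamma$, we conclude from \eqref{eq:lattices} that $(\lambda+\xi+\rho_M)(\beta^\vee)\notin\Z$ for every weight $\xi$ of $\exp\tf$.

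Let $L'$ be the connected subgroup with Lie algebra $[\lf,\lf]$. The restriction of $J$ to $L'$ is a finite direct sum of principal series, and by (a) each of them is irreducible. The center of $L$ acts on $J$ by scalars, and together with $L'$ it generates a subgroup of finite index in $L$. Averaging a projection over the cosets of this subgroup shows that $J$ is semisimple for $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bernstein} J. Bernstein, \emph{On the support of Plancherel measure}, J. Geom. Phys. \textbf{5} (1988), 663--710.

\bibitem{Bien} F. Bien, \emph{Orbits, multiplicities and differential operators}, Contemp. Math. \textbf{145} (1993), 199--227.

\bibitem{Bruhat} F. Bruhat, \emph{Sur les repr\'esentations induites des groupes de Lie}, Bull. Soc. Math. France \textbf{84} (1956), 97--205.

\bibitem{DKKS} P. Delorme, F. Knop, B. Kr\"otz and H. Schlichtkrull, \emph{Plancherel theory for real spherical spaces: construction of the Bernstein morphisms}, J. Amer. Math. Soc. \textbf{34} (2021), 815--908.

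\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. \textbf{248}, Cambridge University Press, 1998.

\bibitem{FJ} M. Flensted-Jensen, \emph{Discrete series for semisimple symmetric spaces}, Ann. of Math. \textbf{111} (1980), 253--311.

\bibitem{HC} Harish-Chandra, \emph{Discrete series for semisimple Lie groups II}, Acta Math. \textbf{116} (1966), 1--111.

\bibitem{HS} H. Hecht and W. Schmid, \emph{Characters, asymptotics and $\nf$-homology of Harish-Chandra modules}, Acta Math. \textbf{151} (1983), 49--151.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{KKS} F. Knop, B. Kr\"otz and H. Schlichtkrull, \emph{The tempered spectrum of a real spherical space}, Acta Math. \textbf{218} (2017), 319--383.

\bibitem{KKOS} B. Kr\"otz, J. J. Kuit, E. M. Opdam and H. Schlichtkrull, \emph{The infinitesimal characters of discrete series for real spherical spaces}, Geom. Funct. Anal. \textbf{30} (2020), 804--857; arXiv:1711.08635.

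\bibitem{KKOS2} B. Kr\"otz, J. J. Kuit, E. M. Opdam and H. Schlichtkrull, \emph{Ellipticity and discrete series}, arXiv:2007.15312.

\bibitem{KS} B. Kr\"otz and H. Schlichtkrull, \emph{Finite orbit decomposition of real flag manifolds}, J. Eur. Math. Soc. \textbf{18} (2016), 1391--1403.

\bibitem{KS2} B. Kr\"otz and H. Schlichtkrull, \emph{Multiplicity bounds and the subrepresentation theorem for real spherical spaces}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2749--2762.

\bibitem{OM} T. Oshima and T. Matsuki, \emph{A description of discrete series for semisimple symmetric spaces}, Adv. Stud. Pure Math. \textbf{4} (1984), 331--390.

\bibitem{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem{SpV} B. Speh and D. A. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. \textbf{145} (1980), 227--299.

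\bibitem{Vogan} D. A. Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. \textbf{15}, Birkh\"auser, 1981.

\bibitem{Wallach} N. Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.

\bibitem{Warner} G. Warner, \emph{Harmonic analysis on semi-simple Lie groups I}, Springer, 1972.

\end{thebibliography}

\end{document}
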